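\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Lh}{\mathcal{L}_h}
\newcommand{\dt}{\triangle t}
\newcommand{\Ns}{\hat{N}}
\newcommand{\lhr}{L^2_{\hat{\rho}}}
\newcommand{\Cl}{C_{\mathcal{L}}}
\newcommand{\Cb}{C_{\mathcal{B}}}
\newcommand{\Ci}{C_{\mathrm{I}}}
\newcommand{\Cp}{C_{\mathrm{P}}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{A storage barrier for deterministic dynamical low rank approximation of random parabolic equations, and its removal by randomization}
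\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether a time stepping scheme for a random parabolic equation can use low rank storage and still be as accurate, up to a constant, as the best low rank approximation of the solution. For deterministic schemes the answer is negative. For every bounded coercive operator and all sufficiently small time steps, a deterministic scheme that stores less than a fixed fraction of the full solution has relative error close to one on some problem whose solution is close to rank one. This holds for arbitrary update rules with a finite or a continuously updated state. For larger time steps we obtain polynomial lower bounds on the number of modes. For randomized schemes the answer is positive. We construct a scheme whose mean square error in the energy norm is bounded by the best rank-$r$ error, and which stores $O(r)$ modes up to logarithmic factors. The estimate involves no CFL condition, no singular values and no assumption on the normal component of the vector field.
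\end{abstract}

\section{Introduction}

When a random parabolic equation
\begin{equation}\label{eq:pde}
\dot u+\mathcal{L}(u)=f
\end{equation}
is discretized with $N_h$ spatial unknowns and $\Ns$ samples, its solution at a given time is an array of $N_h\Ns$ numbers. Dynamical low rank (DLR) approximation \cite{KL,SL} replaces this array by a sum $y=\sum_{j=1}^R U_jY_j$ of products of deterministic and stochastic modes, and advances only these $R(N_h+\Ns)$ numbers in time. The aim is to do nearly as well as the truncated Karhunen--Lo\`eve expansion of the unknown solution. One would therefore like a counterpart of C\'ea's lemma,
\begin{equation}\label{eq:cea}
\tn{u-y}\le C\,E_r(u)+\varepsilon\,\tn{u}.
\end{equation}
Here $\tn{\cdot}$ is the space-time energy norm, $E_r(u)$ is the error of the best rank-$r$ approximation at each time, and $\varepsilon$ is a tolerance. The number of stored modes should not be much larger than $r$.

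The error bounds in \cite{KL,MNZ} compare the DLR solution with the best approximation, but they degenerate with the smallest retained singular value. The projector-splitting integrator \cite{LO,KLW} and its successors, see e.g.\ \cite{CL,ZH}, are robust in this respect. Their analysis assumes that the vector field is Lipschitz and almost tangent to the low rank manifold, which does not follow from the approximability of the solution. Kazashi, Nobile and Vidli\v{c}kov\'a \cite{KNV} proved stability of a projector-splitting scheme for \eqref{eq:pde} without either assumption. Their estimates bound the size of the discrete solution and leave its accuracy open.

Comparisons with best approximation ranks are available for a space-time method \cite{BF}, and more recently for time stepping methods \cite{BDS,BJSV,DSZ}. The rank bounds in \cite{BDS,DSZ} contain negative powers of the step size $\dt$. In particular, Dolbeault, Sachsenmaier and Zoccolan \cite{DSZ} treat Lipschitz matrix equations with a factor $1/\dt$, and show by examples that their scheme needs this factor. Such examples, like the known failures of tangent space projection (e.g.\ \cite[Ex.~1]{LCK}), concern one method at a time. They do not say whether a better integrator could satisfy \eqref{eq:cea}.

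Our main result is that no deterministic one can. We allow any scheme that reads the forcing term step by step and passes $B$ bits, or $B$ continuously updated real numbers, from one step to the next. Theorem~\ref{th:barrier} shows that, for every admissible operator and all small $\dt$, inequality \eqref{eq:cea} with $r=1$ and $\varepsilon=1/2$ already forces
\[
B\gtrsim C^{-2}N_h\Ns .
\]
This is the storage of the full model. For the heat equation in $d$ dimensions and arbitrary $\dt$, the factor $N_h$ is replaced by $\min\{N_h,\dt^{-d/(d+2)}\}$. A polynomial barrier remains if the forcing term has rank one at every step.

We then show that the obstruction is determinism. Theorem~\ref{th:upper} gives a randomized scheme that satisfies \eqref{eq:cea} in mean square, for all time steps and mesh sizes, under the assumptions on $\mathcal L$ made in \cite{KNV}. It stores $O\big(r\log(1/\varepsilon)(N_h+\Ns\log(1/h))\big)$ numbers. The two results give an exponential separation between the numbers of modes needed by deterministic and by randomized schemes.

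Both proofs draw on compressed sensing and data streams. Deterministic linear encoders of small dimension cannot be instance optimal in $\ell^2$ \cite{CDD}, and streaming algorithms can be reduced to linear encoders if the streams are extremely long \cite{LNW}. The closest predecessor of our lower bound is the work of Kamath, Price and Woodruff \cite{KPW} on deterministic detection of heavy hitters, which uses one item hidden in many batches of data. For low rank approximation they obtain $\Omega(\sqrt m)$ bits for rows of length $m$, which is less than the size of one mode. We hide a whole stochastic mode instead, using inequalities of Talagrand \cite{Tal} and Gromov \cite{Gro}.

The randomized scheme uses the two-sided sketch of \cite{CW,TYUC}, which was brought to DLR integration in \cite{LCK}. There the sketches are redrawn in every step, whereas we keep them for all times. We combine them with Zarantonello's iteration \cite{Zar}, in the form of a waveform relaxation \cite{MN}. Using an independent sketch for each round of an iteration is a device from \cite{AGM}.

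Section~\ref{sec:problem} fixes the setting. The lower bound is proved in Section~\ref{sec:det}, and the randomized scheme is introduced and analyzed in Section~\ref{sec:rand}. Section~\ref{sec:heat} compares the two results for a random heat equation, and Section~\ref{sec:concl} discusses what remains open.

\section{Problem statement}\label{sec:problem}

We adopt the setting of \cite{KNV}. Let $(V,H,V')$ be a real Gelfand triple with $\|v\|_H\le\Cp\|v\|_V$, and let $(\Gamma,\mathcal F,\rho)$ be a probability space. The linear operators $L(\omega):V\to V'$ need not be symmetric. They satisfy
\begin{equation}\label{eq:coerc}
(L(\omega)v,v)_{V'V}\ge\Cl\|v\|_V^2,\qquad (L(\omega)v,w)_{V'V}\le\Cb\|v\|_V\|w\|_V
\end{equation}
for all $\omega\in\Gamma$ and $v,w\in V$, with $\Cl>0$.

\paragraph{Stochastic and space discretization}
Let $\hat\rho$ be a probability measure with $\Ns$ atoms in $\Gamma$. Let $V_h\subset V$ have dimension $N_h$ and satisfy
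\begin{equation}\label{eq:inv}
\|v\|_V\le\Ci h^{-p}\|v\|_H\qquad\forall v\in V_h .
\end{equation}
We denote by $\lambda_1\le\dots\le\lambda_{N_h}$ the eigenvalues of $\langle\cdot,\cdot\rangle_V$ relative to $\langle\cdot,\cdot\rangle_H$ on $V_h$. On $\X=V_h\otimes\lhr$, the subscripts $H$ and $V$ refer to the scalar products averaged with respect to $\hat\rho$. The operator $\Lh:\X\to\X$ is defined by $\langle\Lh v,w\rangle_H=\mathbb E_{\hat\rho}[(Lv,w)_{V'V}]$. The rank of $v\in\X$ is the least number of terms in a representation $v=\sum_jU_jY_j$ with $U_j\in V_h$ and $Y_j\in\lhr$. We do not isolate the mean, which would change ranks by at most one.

\paragraph{Time discretization}
Let $\dt=T/N$. Given $u^0\in\X$ and forcing terms $f^1,\dots,f^N\in\X$, the full solution $u=(u^n)$ is defined by
\begin{equation}\label{eq:full}
\frac{u^n-u^{n-1}}{\dt}+\Lh u^n=f^n,\qquad n=1,\dots,N.
\end{equation}
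Other reference solutions are discussed in Remarks~\ref{rem:exact} and~\ref{rem:RK}. The quantities in \eqref{eq:cea} are
\[
\tn{v}^2=\dt\sum_{n=1}^N\|v^n\|_V^2,\qquad
E_r(u)=\min\big\{\tn{u-w}:\ \rank w^n\le r\ \text{for all }n\big\}.
\]

We write $|\cdot|$ for the Euclidean and Frobenius norms, and $G^+$ for the pseudoinverse of a matrix $G$. A standard Gaussian vector or matrix has independent $\mathcal N(0,1)$ entries. The symbol $\E$ denotes expectation over such auxiliary variables, which are unrelated to $\hat\rho$.

\section{The storage barrier for deterministic schemes}\label{sec:det}

\subsection{Deterministic schemes}

\begin{definition}[Scheme with storage $B$]\label{def:scheme}
Let $B\ge1$ be an integer. A deterministic scheme with storage $B$ consists of a set $\Sigma$, an initial state $\sigma^0\in\Sigma$, and maps $\Phi_n:\Sigma\times\X\to\Sigma$ and $\Xi_n:\Sigma\to\X$. It computes
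\[
\sigma^n=\Phi_n(\sigma^{n-1},f^n),\qquad y^n=\Xi_n(\sigma^n),\qquad n=1,\dots,N.
\]
We require one of the following:
\begin{enumerate}
\item[(a)] $\Sigma$ has at most $2^B$ elements and every $\Phi_n(\sigma,\cdot)$ is Borel measurable;
\item[(b)] $\Sigma\subset\R^B$ and every $\Phi_n(\sigma,\cdot)$ is continuous.
\end{enumerate}
\end{definition}

All these objects may depend in any way on $u^0$, $L$ and the discretization. The work and the memory used within a step are unlimited, and $y^n$ may have any rank. Some restriction such as (a) or (b) is needed, since otherwise one real number could encode the whole solution.

Case (a) contains the floating point implementations of projector-splitting, basis-update and Galerkin, and step-truncation schemes, with any truncation rule. If their ranks stay below $R$ and a number has $b$ bits, then $B=O(bR(N_h+\Ns))$. Case (b) shows that the barrier is not an effect of finite precision.

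\subsection{Forcing terms that a scheme cannot distinguish}

We will construct many forcing terms that lead a scheme through the same states, although their solutions are far apart. The first step is to find a fibre of the update map that passes close to a typical point.

\begin{lemma}[A large fibre]\label{lem:fibre}
Let $\Theta:\R^m\to\Sigma$ be Borel with $\#\Sigma\le2^B$, or continuous with $\Sigma\subset\R^B$. Then there are $\sigma\in\Sigma$ and a Borel map $\pi:\R^m\to\Theta^{-1}(\sigma)$ such that
\[
\E|G-\pi(G)|^2\le2B
\]
for a standard Gaussian vector $G\in\R^m$.
\end{lemma}

\begin{proof}
Let $\gamma_m$ be the law of $G$. In the first case some fibre $F$ has $\gamma_m(F)\ge2^{-B}$. Talagrand's inequality \cite{Tal} states that the squared quadratic Wasserstein distance from a probability measure to $\gamma_m$ is at most twice its relative entropy with respect to $\gamma_m$. Applied to $\gamma_m(\,\cdot\,|F)$, it gives $\E\dist(G,F)^2\le2B\ln2$.

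In the second case, suppose first that $B\le m$. By Gromov's Gaussian waist inequality (\cite{Gro}, see \cite[Th.~1.1]{Kla}), every continuous map $\R^m\to\R^B$ has a fibre $F$ with
\[
\gamma_m\{x:\dist(x,F)\le t\}\ge\gamma_B\{x:|x|\le t\}\qquad\forall t>0.
\]
Hence $\E\dist(G,F)^2\le B$. If $B>m$, the same bound holds for the fibre through the origin.

In both cases take a dense sequence in $F$, and let $\pi(x)$ be its first element $x'$ with $|x-x'|^2<\dist(x,F)^2+B/2$. The claim follows from $2\ln2+1/2<2$.
\end{proof}

Now consider a sequence of Gaussian matrices that share one row. No single matrix reveals which row this is. The next lemma shows that we can move each matrix into a fixed fibre and still have the shared row accumulate.

\begin{lemma}[Hidden accumulation]\label{lem:hidden}
Let $K\ge1$, $B\ge\Ns$ and $\sigma_0\in\Sigma$. Let $\Theta_1,\dots,\Theta_K:\Sigma\times\R^{K\times\Ns}\to\Sigma$ be such that every $\Theta_i(\sigma,\cdot)$ is as in Lemma~\ref{lem:fibre}. Then there are random matrices $x^1,\dots,x^K\in\R^{K\times\Ns}$, a uniformly distributed index $\iota\in\{1,\dots,K\}$, and a standard Gaussian vector $Z\in\R^{\Ns}$ independent of $\iota$, such that for $i=1,\dots,K$:
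\begin{enumerate}
\item the state $\sigma_i=\Theta_i(\sigma_{i-1},x^i)$ is not random;
\item $x^1+\dots+x^i=i\,e_\iota Z^\intercal+\tau^i$ with $\E|\tau^i|^2\le36KB$, where $e_\iota$ is the $\iota$-th unit vector.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ denote a standard Gaussian $K\times\Ns$ matrix. We first define non-random states $\sigma_i$ and matrices $b^i$, starting from $b^0=0$. Given $\sigma_{i-1}$ and $b^{i-1}$, apply Lemma~\ref{lem:fibre} to $x\mapsto\Theta_i(\sigma_{i-1},b^{i-1}+x)$. This yields $\sigma_i$ and $\pi_i$. Set
\[
b^i=\E[G-\pi_i(G)],\qquad \varrho_i(x)=x-\pi_i(x)-b^i .
\]
Then $|b^i|^2\le2B$, $\E\varrho_i(G)=0$ and $\E|\varrho_i(G)|^2\le2B$.

Take $\iota$, $Z$ and copies $G^0,\dots,G^K$ of $G$, all independent. Let $D^i$ be the matrix $(G^i-G^{i-1})/\sqrt2$ with row $\iota$ replaced by $Z^\intercal$. Conditionally on $\iota$, each $D^i$ is standard Gaussian. Define
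\[
x^i=b^{i-1}+\pi_i(D^i)=D^i-\varrho_i(D^i)+b^{i-1}-b^i .
\]
Part~1 holds by construction. Summation gives the decomposition in part~2, with
\begin{equation}\label{eq:tau}
\tau^i=\tilde G^i-b^i-\sum_{m=1}^i\varrho_m(D^m).
\end{equation}
Here $\tilde G^i$ is $(G^i-G^0)/\sqrt2$ with row $\iota$ set to zero, so $\E|\tilde G^i|^2\le K\Ns\le KB$.

To estimate the sum in \eqref{eq:tau}, let $G_j$ be the $j$-th row of $G$, regarded as a vector, and write $\beta_{m,j}(G_j)=\E[\varrho_m(G)\,|\,G_j]$. For fixed $m$, these $K$ random matrices are independent and centered, hence orthogonal in $L^2$. They also satisfy $\E\langle\varrho_m(G),\beta_{m,j}(G_j)\rangle=\E|\beta_{m,j}(G_j)|^2$. Bessel's inequality therefore gives
\[
\sum_{j=1}^K\E|\beta_{m,j}(G_j)|^2\le2B .
\]
Consequently $\E[\varrho_m(D^m)\,|\,\iota,Z]=\beta_{m,\iota}(Z)$ has mean square at most $2B/K$. By the triangle inequality,
\[
\E\Big|\sum_{m=1}^i\beta_{m,\iota}(Z)\Big|^2\le2KB .
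\]

The remainders $\zeta_m=\varrho_m(D^m)-\beta_{m,\iota}(Z)$ satisfy $\E|\zeta_m|^2\le2B$. Conditionally on $(\iota,Z)$, the matrix $\zeta_m$ is centered and depends only on $(G^{m-1},G^m)$. Thus remainders with different indices of the same parity are orthogonal in $L^2$. Summing even and odd indices separately, we obtain $\E|\sum_{m\le i}\zeta_m|^2\le4KB$. Inserting the four bounds in \eqref{eq:tau} gives
\[
(\E|\tau^i|^2)^{1/2}\le(1+\sqrt2+\sqrt2+2)\sqrt{KB}\le6\sqrt{KB}.\qedhere
\]
\end{proof}

\subsection{The lower bound}

We apply Lemma~\ref{lem:hidden} on a time window in which $K$ spatial modes are only mildly damped.

\begin{theorem}[Storage barrier]\label{th:barrier}
Let $0<\delta\le1/3$, $\Ns\ge16$ and $K\le\min\{N,N_h\}$. Assume one of the following:
\begin{enumerate}
\item[(i)] $L$ is any operator satisfying \eqref{eq:coerc}, and $K\dt\,\Cb\Ci^2h^{-2p}\le\delta/2$;
\item[(ii)] $(L(\omega)v,w)_{V'V}=\langle v,w\rangle_V$ for all $\omega$, and $K\dt\,\lambda_K\le1$.
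\end{enumerate}
Let $u^0=0$, and consider a deterministic scheme with storage $B$, where
\begin{equation}\label{eq:storage}
\max\{B,\Ns\}\le10^{-4}\delta^2K\Ns .
\end{equation}
Then there are forcing terms for which $2/3\le\tn u\le12$ and
\[
E_1(u)\le3\delta\,\tn u,\qquad \tn{u-y}\ge(1-2\delta)\,\tn u .
\]
\end{theorem}

The bounds on $\tn u$ show that the failure is not caused by overflow or underflow.

\begin{proof}
Enlarging $B$ if necessary, we may assume $B\ge\Ns$. Choose $K$ functions in $V_h$ that are $V$-orthonormal. In case (ii), take eigenfunctions for $\lambda_1,\dots,\lambda_K$. Together with an orthonormal basis of $\lhr$, they identify $\R^{K\times\Ns}$ with a subspace of $\X$. This identification preserves ranks, and $\|x\|_V=|x|$.

Let $Q=(I+\dt\Lh)^{-1}$. We claim that, for some $c>0$,
\begin{equation}\label{eq:Q}
c|x|\le\|Q^ix\|_V\le3c|x|,\qquad x\in\R^{K\times\Ns},\quad 1\le i\le K.
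\end{equation}
In case (ii), $Q^i$ multiplies row $j$ by $(1+\dt\lambda_j)^{-i}\in[e^{-1},1]$. It thus preserves ranks, and we take $c=1/3$. In case (i), \eqref{eq:coerc} and \eqref{eq:inv} give
\[
\|\Lh v\|_V^2\le\Ci^2h^{-2p}\|\Lh v\|_H^2\le\Cb\Ci^2h^{-2p}\|v\|_V\|\Lh v\|_V .
\]
Hence $\|Q^{-i}-I\|_{V\to V}\le e^{\delta/2}-1\le\delta$, so that
\begin{equation}\label{eq:nearid}
\|x-Q^ix\|_V\le\delta\|Q^ix\|_V .
\end{equation}
This implies \eqref{eq:Q} with $c=1/2$.

Put $n_0=N-K$, and define $\mu>0$ by $\dt\,\mu^2c^2K^3\Ns=6$. Set $f^n=0$ for $n\le n_0$. Apply Lemma~\ref{lem:hidden} with $\sigma_0=\sigma^{n_0}$ and
\[
\Theta_i(\sigma,x)=\Phi_{n_0+i}\big(\sigma,\mu Q^{i-1}x/\dt\big),
\]
and choose $f^{n_0+i}=\mu Q^{i-1}x^i/\dt$. The states of the scheme are not random, and so neither is its output $y$. The solution of \eqref{eq:full} is $u=w+v$, where $w^n=v^n=0$ for $n\le n_0$ and
\[
w^{n_0+i}=\mu\,i\,Q^i(e_\iota Z^\intercal),\qquad v^{n_0+i}=\mu\,Q^i\tau^i .
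\]

We now select a realization. By Chebyshev's inequality, $\Ns/2\le|Z|^2\le3\Ns/2$ with probability at least $1-8/\Ns\ge1/2$. The map $Z\mapsto-Z$ preserves this event and the law of $(\iota,Z)$, and it changes the sign of $w$. Hence, with probability at least $1/4$,
\begin{equation}\label{eq:event}
\Ns/2\le|Z|^2\le3\Ns/2\qquad\text{and}\qquad\sum_{n=1}^N\langle w^n,y^n\rangle_V\le0 .
\end{equation}
By Markov's inequality, $\sum_i|\tau^i|^2\le180K^2B$ with probability at least $4/5$. Fix a realization for which this bound and \eqref{eq:event} both hold.

Since $K^3/3\le\sum_{i\le K}i^2\le K^3$, we obtain from \eqref{eq:Q} and \eqref{eq:storage}
\[
1\le\tn w\le9,\qquad
\tn v^2\le9\dt\,\mu^2c^2\cdot180K^2B=\frac{9720\,B}{K\Ns}\le\delta^2 .
\]
Thus $(1-\delta)\tn w\le\tn u\le(1+\delta)\tn w$, which gives the bounds on $\tn u$. The second condition in \eqref{eq:event} implies $\tn{w-y}\ge\tn w$. Therefore
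\[
\tn{u-y}\ge(1-\delta)\tn w\ge\frac{1-\delta}{1+\delta}\,\tn u\ge(1-2\delta)\tn u .
\]
Finally, $E_1(w)=0$ in case (ii), while $E_1(w)\le\delta\tn w$ in case (i) by \eqref{eq:nearid}. In both cases $E_1(u)\le2\delta\tn w\le3\delta\tn u$.
\end{proof}

Suppose that a deterministic scheme satisfies \eqref{eq:cea} for all forcing terms with $2/3\le\tn u\le12$, where $r=1$, $C\ge1$ and $\varepsilon\le1/2$. For $\delta=1/(11C)$ we have $1-2\delta>3C\delta+1/2$. Hence \eqref{eq:storage} must fail, that is,
\begin{equation}\label{eq:lower}
\max\{B,\Ns\}>\frac{K\Ns}{(1100\,C)^2}
\end{equation}
for every $K$ admitted by the theorem. For any operator we may take $K=N_h$ once $\dt$ is small enough.

The forcing terms used above may have high rank. At the price of a longer window, this can be avoided.

\begin{corollary}[Forcing terms of rank one]\label{cor:rankone}
Let $L$ be as in (ii), $0<\delta\le1/10$ and $\Ns\ge16$. Assume that $K\le N_h$, $2K^2\le N$ and $2K^2\dt\,\lambda_K\le1$. For $u^0=0$ and every deterministic scheme satisfying \eqref{eq:storage}, there are forcing terms with $\rank f^n\le1$ for all $n$ such that $2/3\le\tn u\le31$ and
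\[
E_1(u)\le3\delta\,\tn u,\qquad\tn{u-y}\ge\tfrac15\,\tn u .
\]
\end{corollary}

\begin{proof}
We modify the preceding proof, replacing $\mu$ by $\mu/\sqrt K$. Inequality \eqref{eq:Q} now holds for $i\le2K^2$, with $c=1/3$. Divide the last $2K^2$ steps into $K$ blocks, each made of $K$ active steps followed by $K$ idle steps. Let $x^{i,j}$ be $x^i$ with all rows except row $j$ set to zero. If the $j$-th active step of block $i$ is the $m$-th step of the window, its forcing term is $\mu Q^{m-1}x^{i,j}/\dt$. All other forcing terms vanish.

Let $\Theta_i$ be the composition of the idle steps of block $i-1$, if $i>1$, with the active steps of block $i$. By Lemma~\ref{lem:hidden}, the output is not random at any idle step.

During block $i$, the solution is $\mu Q^m$ applied to a matrix whose rows are taken from $x^1+\dots+x^i$ or from $x^1+\dots+x^{i-1}$. At idle steps they are all taken from the former. So $u=w+v$, where $w^n$ is $i$ or $i-1$ times $\mu Q^m(e_\iota Z^\intercal)$. With $\tau^0=0$, we have $\|v^n\|_V^2\le\mu^2(|\tau^i|^2+|\tau^{i-1}|^2)$ at active steps and $\|v^n\|_V^2\le\mu^2|\tau^i|^2$ at idle steps.

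Let $\tn\cdot_0$ be the norm restricted to the idle steps. Select the realization as before, with the sum in \eqref{eq:event} also restricted to these steps. Then
\[
1\le\tn w_0\le9,\qquad\tn w\le\sqrt{10}\,\tn w_0,\qquad\tn v\le\sqrt3\,\delta,\qquad\tn{w-y}_0\ge\tn w_0 .
\]
It follows that $\tn{u-y}\ge0.8\tn w_0$ and $0.8\tn w_0\le\tn u\le3.4\tn w_0$. Since $E_1(u)\le\tn v$, the claims follow.
\end{proof}

\begin{remark}\label{rem:exact}
Both results also hold if $u^n$ is the exact solution at time $n\dt$ of $\dot u+\Lh u=f$, where $f(t)=\chi(t/\dt-n+1)f^n$ on the $n$-th interval. Here $\chi\ge0$ is a fixed profile of mean one on $(0,1)$, which may be smooth and compactly supported. Indeed, then $u^n=Qu^{n-1}+\tilde Qf^n$ with $Q=e^{-\dt\Lh}$, and $Q$ obeys the same bounds as above. The operator $\tilde Q/\dt$ is within distance $\delta$ of the identity in case (i), and is diagonal and positive in case (ii). So it suffices to replace the forcing term $\mu Q^{i-1}x/\dt$ by $\mu\tilde Q^{-1}Q^ix$. The map $\Phi_n$ may then consist of any number of substeps.
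\end{remark}

\section{A quasi-optimal randomized scheme}\label{sec:rand}

The forcing terms of Section~\ref{sec:det} are tailored to the update maps. We now draw these maps at random, independently of the data.

\subsection{Fully discrete problem}

Let $\Pi_1,\dots,\Pi_J$ be $H$-orthogonal projections on $V_h$ with mutually orthogonal ranges and sum $I$, and let $\alpha_1,\dots,\alpha_J>0$. Set $A=\sum_j\alpha_j\Pi_j$ and $\langle v,w\rangle_A=\langle Av,w\rangle_H$. We assume that
\begin{equation}\label{eq:equiv}
c_1\|v\|_V^2\le\|v\|_A^2\le c_2\|v\|_V^2\qquad\forall v\in V_h .
\end{equation}
Such a splitting always exists with $c_2/c_1\le4$ and $J\le1+\log_2(\Cp\Ci h^{-p})$. To obtain it, group the eigenvalues $\lambda_i$ into the intervals $[\alpha_j,4\alpha_j)$ with $\alpha_j=4^{j-1}\Cp^{-2}$. Section~\ref{sec:heat} gives a splitting that needs no eigenfunctions.

For a target rank $r\ge1$, define
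\begin{gather*}
\kappa=\frac{c_2\Cb}{c_1\Cl},\qquad\theta=\frac{\kappa\,\Cb}{c_1},\qquad\nu=\frac1{4\kappa^2},\\
k=r+1+\lceil9r/\nu^2\rceil,\qquad l=k+1+\lceil k/\nu\rceil .
\end{gather*}
We identify $v\in\X$ with its $N_h\times\Ns$ coefficient matrix in an $A$-orthonormal basis of $V_h$ adapted to the splitting and an orthonormal basis of $\lhr$. Then $\|v\|_A=|v|$, and $A$ and $\Pi_j$ act from the left as diagonal matrices.

The scheme has $S$ layers. For $s=1,\dots,S$, we draw independent standard Gaussian matrices $\Omega_s\in\R^{\Ns\times k}$ and $\Psi_s\in\R^{l\times N_h}$, which are kept for all times. Layer $s$ stores $k$ deterministic modes, the columns of $U_s^n$, and $Jl$ stochastic modes, the rows of $Y^n_{s,1},\dots,Y^n_{s,J}$.

\begin{algorithm}\label{alg}
Start from $U^0_s=u^0\Omega_s$ and $Y^0_{s,j}=\Psi_s\Pi_ju^0$. In step $n$, set $y_0^n=0$ and do the following for $s=1,\dots,S$, with
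\[
g_s^n=f^n+(\theta A-\Lh)y^n_{s-1}.
\]
\begin{enumerate}
\item Update the deterministic modes:
\[
(I+\theta\dt A)\,U_s^n=U_s^{n-1}+\dt\,g_s^n\Omega_s .
\]
\item Update the stochastic modes:
\[
(1+\theta\dt\,\alpha_j)\,Y^n_{s,j}=Y^{n-1}_{s,j}+\dt\,\Psi_s\Pi_jg_s^n,\qquad j=1,\dots,J .
\]
\item Form, in factored representation, the function of rank at most $k$
\[
y_s^n=U_s^n\,(\Psi_sU_s^n)^+\sum_{j=1}^JY^n_{s,j}.
\]
\end{enumerate}
The output is $y^n=y_S^n$.
\end{algorithm}

For the comparison with Definition~\ref{def:scheme}(a), we allow rounding. Each array $U_s^n$ or $Y^n_{s,j}$, $n\ge0$, may be replaced, as soon as it is computed, by a Borel function of that array within distance $\eta\ge0$. We write $\bar\eta=J(N+1)\eta$.

A layer never uses its own output $y_s$. As the next lemma shows, its modes are therefore linear measurements of a function that is never truncated.

\begin{lemma}[Discretization properties]\label{lem:z}
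Define $z_s^0=u^0$ and
\begin{equation}\label{eq:z}
\frac{z_s^n-z_s^{n-1}}{\dt}+\theta Az_s^n=g_s^n,\qquad n=1,\dots,N.
\end{equation}
Then the following properties hold.
\begin{enumerate}
\item $|U_s^n-z_s^n\Omega_s|\le\bar\eta$ and $|\sum_jY^n_{s,j}-\Psi_sz_s^n|\le\bar\eta$.
\item The sequence $z_s$ depends only on the random matrices of layers $1,\dots,s-1$. The sequence $U_s$ depends only on these and on $\Omega_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiply \eqref{eq:z} by $\Omega_s$ from the right, or by $\Psi_s\Pi_j$ from the left, and use $\Pi_jA=\alpha_j\Pi_j$. This shows that $z_s^n\Omega_s$ and $\Psi_s\Pi_jz_s^n$ solve the recursions in steps 1 and 2 exactly. These recursions do not amplify perturbations, so each stored array differs from its exact counterpart by at most $(n+1)\eta$. This gives part~1. Part~2 follows by induction on $s$, because $g_s$ involves only $y_{s-1}$.
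\end{proof}

\subsection{Stability and error estimates}

Let $\tn\cdot_A$ be defined like $\tn\cdot$, with $\|\cdot\|_A$ in place of $\|\cdot\|_V$. We first show that passing from $y_{s-1}$ to $z_s$ reduces the error over the whole time interval.

\begin{lemma}[Energy estimate]\label{lem:energy}
For all $\dt,h>0$ and $n\le N$,
\[
\|z_s^n-u^n\|_H^2+\theta\dt\sum_{i=1}^n\|z_s^i-u^i\|_A^2\le\theta(1-2\nu)^2\,\tn{y_{s-1}-u}_A^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:coerc} and \eqref{eq:equiv}, the operator $A^{-1}\Lh$ has norm at most $\Cb/c_1$ and coercivity constant at least $\Cl/c_2$ in the scalar product $\langle\cdot,\cdot\rangle_A$. Expanding the square gives
\[
\|v-\theta^{-1}A^{-1}\Lh v\|_A^2\le(1-2\kappa^{-2}+\kappa^{-2})\|v\|_A^2\le(1-2\nu)^2\|v\|_A^2 .
\]
Put $d=z_s-u$ and $e=y_{s-1}-u$. Subtracting \eqref{eq:full} from \eqref{eq:z}, we obtain
\[
\frac{d^i-d^{i-1}}{\dt}+\theta Ad^i=(\theta A-\Lh)e^i,\qquad d^0=0 .
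\]
Taking the $H$ scalar product with $2d^i$ yields
\begin{align*}
\frac{\|d^i\|_H^2-\|d^{i-1}\|_H^2}{\dt}+2\theta\|d^i\|_A^2&\le2\theta(1-2\nu)\|e^i\|_A\|d^i\|_A\\
&\le\theta(1-2\nu)^2\|e^i\|_A^2+\theta\|d^i\|_A^2 .
\end{align*}
Multiply by $\dt$ and sum over $i$.
\end{proof}

To preserve this contraction, step~3 must be almost nonexpansive relative to matrices of rank $r$. For hard thresholding, oversampling is known to have such an effect \cite{JTK}. We prove it for the sketch by adapting the arguments of \cite{HMT,TYUC}.

\begin{lemma}[Reconstruction]\label{lem:rec}
Let $z,w\in\R^{N_h\times\Ns}$ be non-random, with $\rank w\le r$. Let $\Omega\in\R^{\Ns\times k}$ and $\Psi\in\R^{l\times N_h}$ be independent standard Gaussian matrices. Let $U$ be a Borel function of $\Omega$, and $Y$ a Borel function of $(\Omega,\Psi)$, with $|U-z\Omega|\le\bar\eta$ and $|Y-\Psi z|\le\bar\eta$. Then $y=U(\Psi U)^+Y$ satisfies
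\[
(\E|y-w|^2)^{1/2}\le(1+\nu)|z-w|+2\bar\eta .
\]
\end{lemma}

\begin{proof}
We use two standard identities for a standard Gaussian $i\times j$ matrix $G$, see \cite[Sec.~10.1]{HMT}. For non-random matrices $M_1,M_2$, we have $\E|M_1GM_2|^2=|M_1|^2|M_2|^2$. If $j\ge i+2$, then $\E|G^+|^2=i/(j-i-1)$.

Let $e=z-w$, and let $P$ be the orthogonal projection onto the range of $U$. Let the columns of $W$ be an orthonormal basis of the row space of $w$, and set $\phi=|(I-P)zW|$, with $\phi=0$ if $w=0$. The matrix $G=W^\intercal\Omega$ is standard Gaussian and independent of $(I-WW^\intercal)\Omega$. Almost surely $GG^+=I$, so that
\[
z\Omega G^+=zW+e(I-WW^\intercal)\Omega G^+ .
\]
Since $(I-P)U=0$, this gives $\phi\le|e(I-WW^\intercal)\Omega G^+|+\bar\eta|G^+|$. By the choice of $k$ we have $\E|G^+|^2\le\nu^2/9$, and hence
\begin{equation}\label{eq:phi}
(\E\phi^2)^{1/2}\le\tfrac\nu3(|e|+\bar\eta).
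\end{equation}
Next, $w=wWW^\intercal$ implies
\begin{align*}
Pz-w&=Pe+(I-P)eWW^\intercal-(I-P)zWW^\intercal,\\
(I-P)z&=(I-P)e(I-WW^\intercal)+(I-P)zWW^\intercal .
\end{align*}
The first two terms in the first line are orthogonal, and their sum has norm at most $|e|$. Therefore
\begin{equation}\label{eq:range}
|Pz-w|\le|e|+\phi,\qquad|(I-P)z|\le|e|+\phi .
\end{equation}

Now condition on $\Omega$, and let the columns of $O$ be an orthonormal basis of the range of $U$. Terms containing $O$ are absent if $U=0$. The matrix $\Psi O$ is standard Gaussian, has full column rank almost surely, and is independent of $\Psi(I-P)$. It follows that $U(\Psi U)^+=O(\Psi O)^+$ and
\[
y-w=(Pz-w)+O(\Psi O)^+\Psi(I-P)z+O(\Psi O)^+(Y-\Psi z).
\]
By the choice of $l$, the conditional mean of $|(\Psi O)^+|^2$ is at most $\nu$. The second term is conditionally centered, with mean square at most $\nu|(I-P)z|^2$. The third term has mean square at most $\nu\bar\eta^2$. Using \eqref{eq:range} and \eqref{eq:phi}, we conclude that
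\[
(\E|y-w|^2)^{1/2}\le\sqrt{1+\nu}\,\Big(|e|+\tfrac\nu3(|e|+\bar\eta)\Big)+\sqrt\nu\,\bar\eta\le(1+\nu)|e|+2\bar\eta .\qedhere
\]
\end{proof}

\begin{theorem}[Quasi-optimality]\label{th:upper}
Let $L$ satisfy \eqref{eq:coerc}, let $\dt,h>0$ be arbitrary, and let $u^0,f^1,\dots,f^N\in\X$ be fixed. Set
\[
\mathcal E=12\kappa^2E_r(u)+e^{-\nu S}\,\tn u .
\]
Then the following estimates hold for Algorithm~\ref{alg}.
\begin{enumerate}
\item In the energy norm,
\begin{equation}\label{eq:upper}
\big(\E\tn{u-y}^2\big)^{1/2}\le\sqrt{c_2/c_1}\;\mathcal E+8\kappa^2\sqrt{T/c_1}\;\bar\eta .
\end{equation}
\item Let $\eta=0$ and $\tilde y^n=U_S^n(\Psi_SA^{-1/2}U_S^n)^+\sum_j\alpha_j^{-1/2}Y^n_{S,j}$. Then, for every $n$,
\[
\big(\E\|u^n-\tilde y^n\|_H^2\big)^{1/2}\le3\min_{\rank w\le r}\|u^n-w\|_H+\sqrt{\theta c_2}\;\mathcal E .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $w$ attain $E_r(u)$, so that $\tn{u-w}_A\le\sqrt{c_2}E_r(u)$. Put $\epsilon_s=(\E\tn{y_s-u}_A^2)^{1/2}$.

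By Lemma~\ref{lem:z}, we may apply Lemma~\ref{lem:rec} to $z_s^n$ and $w^n$, conditionally on the layers $1,\dots,s-1$. We sum over $n$, take expectations and use Minkowski's inequality. No independence between time steps is needed for this. The result is
\[
(\E\tn{y_s-w}_A^2)^{1/2}\le(1+\nu)(\E\tn{z_s-w}_A^2)^{1/2}+2\sqrt T\,\bar\eta .
\]
Lemma~\ref{lem:energy} gives $\tn{z_s-u}_A\le(1-2\nu)\tn{y_{s-1}-u}_A$. Since $(1+\nu)(1-2\nu)\le1-\nu$, we obtain
\[
\epsilon_s\le(1-\nu)\epsilon_{s-1}+3\sqrt{c_2}\,E_r(u)+2\sqrt T\,\bar\eta .
\]
As $\epsilon_0\le\sqrt{c_2}\tn u$ and $1/\nu=4\kappa^2$, it follows that
\begin{equation}\label{eq:eps}
\epsilon_s\le\sqrt{c_2}\,\big(12\kappa^2E_r(u)+(1-\nu)^s\tn u\big)+8\kappa^2\sqrt T\,\bar\eta .
\end{equation}
Taking $s=S$ and using \eqref{eq:equiv} proves part~1.

For part~2, note that $\|v\|_H=|A^{-1/2}v|$. Moreover, $A^{-1/2}\tilde y^n$ is the reconstruction in Lemma~\ref{lem:rec} of the matrix $A^{-1/2}z_S^n$. For every $w\in\X$ of rank at most $r$, that lemma gives
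\[
(\E\|\tilde y^n-u^n\|_H^2)^{1/2}\le(2+\nu)\|u^n-w\|_H+(1+\nu)(\E\|z_S^n-u^n\|_H^2)^{1/2}.
\]
By Lemma~\ref{lem:energy}, the last term is at most $\sqrt\theta(1-\nu)\epsilon_{S-1}$. By \eqref{eq:eps}, this is at most $\sqrt{\theta c_2}\,\mathcal E$.
\end{proof}

Since $E_r(u)\le\tn u$, the scheme is in particular unconditionally stable in mean square. With $S=O(\log(1/\varepsilon))$ layers it satisfies \eqref{eq:cea} in mean square, and with any fixed probability below one after adjusting the constants. Including the random matrices, it stores
\[
O\big(r\log(1/\varepsilon)\,(N_h+J\Ns)\big)
\]
numbers, where the implied constant depends only on $\kappa$.

\begin{remark}\label{rem:bits}
The scheme does not escape Theorem~\ref{th:barrier} by using exact real numbers. Let $u^0=0$ and $2/3\le\tn u\le31$, as in Section~\ref{sec:det}. Round the stored entries to a grid so fine that the last term in \eqref{eq:upper} is at most $\varepsilon$. By Lemmas~\ref{lem:z} and~\ref{lem:energy} and by \eqref{eq:eps}, their mean squares are polynomially bounded in the parameters. By Markov's inequality we can clip them at a polynomial threshold that is reached with probability at most $1/100$. Each entry then has logarithmically many bits. For every value of the random matrices, the result is a scheme of type (a).
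\end{remark}

\begin{remark}\label{rem:RK}
The time discretization enters only through linearity and Lemma~\ref{lem:energy}. Suppose that \eqref{eq:full} and steps 1 and 2 use a Gauss or Radau IIA method with weights $b_i$, and that step~3 is performed at the stages. Algebraic stability \cite[Sec.~IV.12]{HW} gives $\|d^n\|_H^2-\|d^{n-1}\|_H^2\le2\dt\sum_ib_i\langle\dot d^{n,i},d^{n,i}\rangle_H$, where $d^{n,i}$ and $\dot d^{n,i}$ are the stage values and slopes. Hence Lemma~\ref{lem:energy}, and \eqref{eq:upper} with $\eta=0$, remain true for the norm $\tn v^2=\dt\sum_{n,i}b_i\|v^{n,i}\|_V^2$.
\end{remark}

\section{Example: random heat equation}\label{sec:heat}

Let $D\subset\R^d$, $d\le3$, be a Lipschitz polytope. Take $V=H_0^1(D)$ with the gradient norm, $H=L^2(D)$, and
\[
L(\xi)v=-\nabla\cdot(a(\cdot,\xi)\nabla v),\qquad a(x,\xi)=\bar a(x)+\sum_{m=1}^Ma_m(x)\xi_m,
\]
where $0<a_{\min}\le a\le a_{\max}$. Let $V_1\subset\dots\subset V_J=V_h$ be the spaces of continuous piecewise linear functions on uniformly refined meshes, and let $V_0=\{0\}$. Then $J=O(\log(1/h))$. We regard $D$ and $T$ as fixed, and assume $\Ns\ge\max\{N_h,16\}$.

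\subsection{Deterministic schemes}

For every coefficient $a$, case (i) of Theorem~\ref{th:barrier} applies with $K$ of order $\min\{N_h,\delta h^2/\dt\}$.

For $a\equiv1$ and random forcing, case (ii) gives more. Apply the min-max principle and the inverse inequality to the coarsest space $V_i$ of dimension at least $K$. This shows that $\lambda_K\lesssim K^{2/d}$, so we may take $K$ of order $\min\{N_h,\dt^{-d/(d+2)}\}$. Consider a deterministic scheme that stores $O(R(N_h+\Ns))$ numbers of $b$ bits, and that satisfies \eqref{eq:cea} with $r=1$ and $\varepsilon=1/2$. By \eqref{eq:lower}, it needs
\begin{equation}\label{eq:heatlower}
R\gtrsim\frac1{b\,C^2}\min\big\{N_h,\dt^{-d/(d+2)}\big\}.
\end{equation}
For continuous schemes the factor $b$ is absent. If only forcing terms of rank one are admitted, Corollary~\ref{cor:rankone} gives the same bound for $\varepsilon=1/10$, with the exponent $d/(2d+2)$ in place of $d/(d+2)$.

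\subsection{The randomized scheme}

Let $\Pi_j$ be the difference of the $L^2$ projections onto $V_j$ and $V_{j-1}$, and let $\alpha_j=4^j$. Then \eqref{eq:equiv} is the basic norm equivalence of multilevel methods, and $c_1,c_2$ do not depend on $h$ \cite{BY}. Hence $\kappa\lesssim a_{\max}/a_{\min}$.

The function $g_s^n$ has rank at most $(M+2)k+\rank f^n$, and
\[
(I+\theta\dt A)^{-1}=\sum_j(1+\theta\dt\,\alpha_j)^{-1}\Pi_j .
\]
If $f^n$ is given in factored form, a step therefore needs only products of factors, stiffness matrix products, mass matrix solves and small pseudoinverses. No array of size $N_h\times\Ns$ is formed.

For a concrete comparison, take $d=2$, $\dt\simeq h^2$, $r=1$ and a fixed tolerance. Algorithm~\ref{alg} is quasi-optimal with $O(\log(1/h))$ modes. By \eqref{eq:heatlower}, every deterministic scheme with the same constant needs at least of order $1/(bh)$ modes.

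\section{Conclusions}\label{sec:concl}

Low rank approximability of the solution is not enough to make any deterministic time stepping scheme accurate with low rank storage. It is enough for a randomized scheme, for every uniformly bounded and coercive operator and without a restriction on the time step.

The lower bound is a worst-case statement about schemes that do not revisit past data. Its forcing terms depend on the scheme and oscillate in time. It does not exclude deterministic estimates that involve time derivatives of the discarded part of the solution, and we have not determined the optimal power of $\dt$ in \eqref{eq:heatlower}. For the randomized scheme, our analysis requires $k=O(\kappa^4r)$ and $l=O(\kappa^6r)$ with large constants. We have not tested it numerically, and we do not know whether the two logarithmic factors in its storage can be removed.

\end{document}
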